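\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\title{Square grids in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}

\begin{document}

\begin{abstract}
We show that $\Z^2$ acts translation-like on random groups at every density $0<d<1/2$. This means that some Cayley graph of such a group can be partitioned into infinite square grids, and it answers a question of Cohen. We prove the same for every infinite hyperbolic group with property (T). For Bourdon's lattices in right-angled Fuchsian buildings, we show that such an action exists if and only if the boundary has conformal dimension greater than $2$. The random groups and the lattices admit no coarse embedding of $\Z^2$.
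\end{abstract}

\maketitle

\section{Introduction}

In this paper we study which Gromov hyperbolic groups have a Cayley graph containing the infinite square grid. Our main tool is a family of random detours around the edges of the Cayley graph, chosen so that its occupation measure is small as a convolution operator. We use these detours to build the grid one scale at a time.

An action of a group $H$ on a finitely generated group $G$ is {\em translation-like} if it is free and each element of $H$ moves the points of $G$ a bounded distance. Whyte \cite{Wh} introduced such actions as a geometric substitute for subgroups. A translation-like action of $\Z^2$ amounts to a spanning subgraph, in some Cayley graph of $G$, all of whose components are square grids. Hyperbolic groups have no Baumslag--Solitar subgroups, and Seward \cite{Se} asked whether this persists for translation-like actions. Cohen \cite{Co} showed that it does not: horospheres give a translation-like action of $\Z^2$ on every closed hyperbolic $3$-manifold group. He then asked which hyperbolic groups admit such an action, and singled out random groups and one-relator groups \cite[Section 3]{Co}.

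There are two relevant obstructions. The orbit maps of a translation-like action are {\em regular}, that is, Lipschitz and boundedly many-to-one \cite{Ji}. Regular maps cannot decrease the separation profile of Benjamini, Schramm, and Tim\'ar \cite{BST}. By work of Hume, Mackay, and Tessera \cite{HMT}, this excludes groups of equivariant conformal dimension less than $2$. Secondly, Kropholler and Pengitore \cite{KP} showed that a finitely presented group which coarsely embeds in a hyperbolic group of geometric dimension $2$ is hyperbolic. Random groups have geometric dimension $2$, so they contain nothing like a flat horosphere. Our first result says that they contain grids nevertheless.

\begin{thm}\label{random thm}
Let $m\geq 2$ and $0<d<1/2$. With overwhelming probability, $\Z^2$ acts translation-like on a random group with $m$ generators at density $d$.
\end{thm}

The density model is recalled in Section \ref{Section examples}. Our next result has no randomness in its statement.

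\begin{thm}\label{T thm}
Let $G$ be an infinite hyperbolic group with Kazhdan's property {\normalfont (T)}. Then $\Z^2$ acts translation-like on $G$.
\end{thm}

The method reaches the threshold set by the separation profile. For $n\geq5$ and $q\geq3$, let
\begin{equation*}
G_{n,q}=\langle s_i,\ i\in\Z/n\Z \mid s_i^q,\ [s_i,s_{i+1}]\rangle.
\end{equation*}
This is a uniform lattice in a right-angled Fuchsian building. Bourdon \cite{Bo} showed that its boundary has conformal dimension
\begin{equation}\label{Q formula}
Q=1+\frac{\log(q-1)}{\log\tau},\qquad\text{where } \tau>1 \text{ and } \tau+\tau^{-1}=n-2.
\end{equation}

\begin{thm}\label{building thm}
The following are equivalent: \\
\indent {\normalfont (i)} $\Z^2$ acts translation-like on $G_{n,q}$. \\
\indent {\normalfont (ii)} There is a regular map $\Z^2\to G_{n,q}$. \\
\indent {\normalfont (iii)} $Q>2$, that is, $q\geq n-1$.
\end{thm}

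All three results follow from one criterion. Informally, $G$ has the {\em detour property} if independent random points near the two ends of an edge can be joined by a random path which is thinly spread over $G$. The precise statement is Definition \ref{detour def}.

\begin{thm}\label{main thm}
Let $G$ be a hyperbolic group with the detour property. Then $\Z^2$ acts translation-like on $G$.
\end{thm}

We do not decide the case of one-relator groups, and we do not prove that conformal dimension greater than $2$ is sufficient for every hyperbolic group.

The proof of Theorem \ref{main thm} has two parts. First, we attach $M$ nearby points to each vertex of $G$, and show that these points can be connected on demand by paths of length at most $M^\beta$, where $\beta<1$, with very little overlap. Second, we map a coarse triangulation of a large square to $G$ and repeatedly refine it, replacing edges by these paths. A triangle that wraps around a loop cannot be mapped into a graph. We therefore shrink such triangles to unit size and stop refining the map there, in the spirit of the radial projections of Federer and Fleming \cite{FF}. The inequality $\beta<1$ is what pays for these punctures.

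Section \ref{Section preliminaries} contains definitions and background. The two parts of the argument occupy Sections \ref{Section routing} and \ref{Section refinement}, and they are combined in Section \ref{Section actions}. In Section \ref{Section examples} we deduce Theorems \ref{random thm}, \ref{T thm}, and \ref{building thm}.

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, whose value may change from line to line. In Sections \ref{Section routing}--\ref{Section actions}, such constants depend only on the group, its detours, and an exponent $\epsilon$. They never depend on the parameters $M$ and $L$ or on the triangulation.

\section{Definitions and background}\label{Section preliminaries}

\subsection{Groups and paths}
Let $G$ be a group with a finite symmetric generating set $S$ containing $1$. We write $x\sim y$ if $x^{-1}y\in S$, so in particular $x\sim x$. The word metric is $d$, closed balls are $B(x,r)$, and $B(r)=B(1,r)$. A {\em path} is a finite sequence $x_0\sim x_1\sim\dots\sim x_k$, and it is {\em simple} if its terms are distinct. All random objects in this paper take finitely many values.

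For a finitely supported function $\kappa$ on $G$, let $\norm{\kappa}_*$ be the norm of the operator $f\mapsto f*\kappa$ on $\ell^2(G)$. This norm is monotone on nonnegative functions.

If $G$ is hyperbolic, there is $\delta\geq1$ with the following properties \cite[Chapter III.H.1]{BH}. Here $(y|z)_x$ is the Gromov product and $[x,y]$ is any geodesic.

(H1) A path of length $k\geq2$ from $x$ to $y$ passes within $\delta\log_2k$ of every vertex of $[x,y]$.

(H2) We have $d(x,[y,z])\leq (y|z)_x+\delta$. If $t\leq (y|z)_x$, then the points of $[x,y]$ and $[x,z]$ at distance $t$ from $x$ are within $\delta$ of each other.

We also use the rapid decay property of hyperbolic groups \cite{Jo,dlH}: there is $C$ such that
\begin{equation}\label{RD}
\norm{\kappa}_*\leq C(1+r)^C\norm{\kappa}_2\qquad\text{whenever }\supp\kappa\subseteq B(r).
\end{equation}

\subsection{Detours}

\begin{defn}\label{detour def}
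The group $G$ has the {\em detour property} if, for some $S$, the following exist: a finitely supported probability measure $\nu$ on $G$ and, for all $s\in S$ and $a,b\in\supp\nu$, a random path $\gamma(s,a,b)$ from $a$ to $sb$, such that the function
\begin{equation*}
\kappa(z)=\sum_{s\in S}\sum_{a,b}\nu(a)\nu(b)\,\E\,\#\{\text{visits of }\gamma(s,a,b)\text{ to }z\}
\end{equation*}
satisfies $\norm{\kappa}_*\leq1/2$.
\end{defn}

\begin{remark}\label{expansion}
Since $\nu\leq\kappa$, we have $\norm{\nu}_*\leq1/2$. Applying the Cauchy--Schwarz inequality to $1_A*\nu^{*j}$ gives $\#(A\cdot\supp\nu^{*j})\geq4^j\#A$ for every finite $A\subseteq G$.
\end{remark}

\subsection{Meshes}
Let $\Omega$ be a finite union of congruent closed squares in the plane whose mutual distances exceed their diameter. A {\em mesh} is a finite simplicial triangulation of $\Omega$ by right isosceles triangles. The {\em size} $|T|$ of a triangle is the length of its hypotenuse. Meshes have the following properties.

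(M1) Each vertex has at most $8$ neighbors and lies in at most $8$ triangles. The sizes of two triangles that meet differ by a factor of at most $4$.

(M2) There is an absolute constant $c_0>0$ such that every triangle or vertex disjoint from a triangle $T$ is at distance at least $c_0|T|$ from $T$.

Indeed, all angles are at least $\pi/4$, and the sizes of triangles with a common edge differ by a factor of at most $\sqrt2$. This gives (M1). For (M2), note that the piecewise affine function equal to $1$ at the vertices of $T$ and to $0$ at all other vertices has gradient $\lesssim1/|T|$.

A {\em bisection} cuts in half two triangles with a common hypotenuse, or one triangle whose hypotenuse lies in $\partial\Omega$. The result is again a mesh. The next lemma is a form of longest-edge refinement; compare \cite{Ri}.

\begin{lemma}\label{mesh lemma}
Let $\mT$ be a mesh and let $\sigma\colon\Omega\to(0,\infty)$ be $\frac12$-Lipschitz. Then finitely many bisections produce a mesh $\mT'$ with the following property. Whenever $z\in T\in\mT'$ we have $|T|\leq2\sigma(z)$, and if $T\notin\mT$ we also have $|T|\geq\sigma(z)/2$.
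\end{lemma}

\begin{proof}
Let $m_T$ be the midpoint of the hypotenuse of $T$, and call $T$ bad if $|T|>\sigma(m_T)$. Take a bad triangle $T$ of maximal size. If its hypotenuse were a leg of a triangle $T_1$, then $|m_{T_1}-m_T|=|T|/2$, so $\sigma(m_{T_1})<\frac54|T|<|T_1|$. This contradicts maximality. Hence we may bisect $T$, and its partner, if it has one, is also bad. On the halves we have $\sigma<\frac54|T|$, which is less than twice their size. Sizes therefore stay bounded below, and after finitely many steps no bad triangle is left. Then $|T|\leq\sigma(z)+|T|/4$ for all $z\in T$.
\end{proof}

In particular, each new triangle $T$ satisfies
\begin{equation}\label{integral}
|T|^{-\epsilon}\lesssim\int_T\sigma^{-2-\epsilon}\qquad(0<\epsilon\leq1).
\end{equation}

\section{Path lemmas and routing}\label{Section routing}

In this section $G$ is a hyperbolic group with the detour property. Given an integer $M$, a {\em label} is a pair $(x,i)$ with $x\in G$ and $1\leq i\leq M$. A {\em request} is a pair of distinct labels $(x,i),(y,j)$ with $x\sim y$. Our goal is the following.

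\begin{prop}\label{routing prop}
There are $\beta\in(0,1)$ and $C>0$ such that, for all large $M$, one can assign to each label a point $a(x,i)\in B(x,C\log M)$ with the following properties. \\
\indent {\normalfont (i)} Each point of $G$ is assigned to at most $(\log M)^C$ labels. \\
\indent {\normalfont (ii)} Suppose that finitely many requests are presented one at a time, and that each label occurs in at most $K$ of them. Then each request can be answered, before the next is known, by a simple path with at most $M^\beta$ vertices joining its two assigned points, in such a way that each point of $G$ lies on at most $K(\log M)^C$ of the answers.
\end{prop}

We begin by iterating the detours.

\begin{lemma}\label{long detour lemma}
There are $\beta_0\in(0,1)$ and $C>0$ with the following property. Let $M$ be large, let $n=\lceil\log_2M\rceil$, and let $s\in S$. There is a random path $\pi_s$ in $B(Cn)$ from $\alpha$ to $s\alpha'$, where $\alpha$ and $\alpha'$ are independent with law $\nu^{*n}$, such that: \\
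\indent {\normalfont (i)} The expected number of terms of $\pi_s$ is at most $Cn^2M^{\beta_0}$. \\
\indent {\normalfont (ii)} The expected number of visits to any given point is at most $Cn^2/M$. \\
\indent {\normalfont (iii)} The probability that $\pi_s$ visits a point $z$ with $(o|z)_1>C\log n$ tends to $0$ as $M\to\infty$, uniformly in $o\in G$.
\end{lemma}

\begin{proof}
Choose $R_0\geq1$ such that all paths $\gamma(s,a,b)$ lie in $B(R_0)$. A {\em thread} is a random walk $u=(u_k,u_{k+1},\dots,u_n)$, started at some time $k$, whose increments $u_j^{-1}u_{j+1}$ are independent with law $\nu$. Different threads have independent increments. A {\em link} of generation $k$ will be an ordered pair $(u,w)$ of different threads with $u_k\sim w_k$. Its {\em position} is $u_k$.

Generation $0$ consists of one link, whose threads start at $1$ and $s$. Once generation $k$ is defined, let $e_k(x)$ be the expected number of its links with position $x$. Such a link is {\em active} if $e_k(x)>1/M$ and {\em final} otherwise. For each active link $(u,w)$ we sample the path
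\begin{equation*}
u_k\,\gamma(u_k^{-1}w_k,\ u_k^{-1}u_{k+1},\ w_k^{-1}w_{k+1}),
\end{equation*}
which runs from $u_{k+1}$ to $w_{k+1}$. At each of its interior terms we start a new thread at time $k+1$. We list $u$, the new threads, and $w$ in order, and declare the consecutive pairs to be links of generation $k+1$. The two increments used here are independent of each other and of the construction up to time $k$. Hence
\begin{equation*}
e_{k+1}\leq\bigl(e_k1_{\{e_k>1/M\}}\bigr)*\kappa.
\end{equation*}
It follows that $\norm{e_k}_2\leq2^{-k}$, so no link of generation $n$ is active.

The final links form a chain from the first of the two original threads to the second. For a final link $(u,w)$ of generation $k$, join the consecutive points of
\begin{equation*}
u_n,\dots,u_{k+1},u_k,w_k,w_{k+1},\dots,w_n
\end{equation*}
by geodesics, chosen in a left-invariant way. Let $\pi_s$ be the concatenation of these pieces. It has the required endpoints and lies in $B(Cn)$.

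(i) Let $\Lambda=\norm{\kappa}_1>1$ and $\beta_0=\log\Lambda/\log(4\Lambda)$. Then
\begin{equation*}
\norm{e_{k+1}}_1\leq\Lambda\min\bigl(\norm{e_k}_1,M\norm{e_k}_2^2\bigr)\leq\Lambda\min(\Lambda^k,M4^{-k})\leq\Lambda M^{\beta_0}.
\end{equation*}
There are $n+1$ generations and each piece has $\lesssim n$ terms, which proves (i).

(ii) Consider a final link of generation $k$ with $u_k=x$ and $w_k=xs'$. Given the construction up to time $k$, the expected number of visits of its piece to $z$ is $\psi_{k,s'}(x^{-1}z)$, where $\psi_{k,s'}$ is a fixed function with $\norm{\psi_{k,s'}}_1\lesssim n$. The expected number of such links is at most $1/M$. Summing over $x$, $s'$, and $k$ proves (ii).

(iii) Let $Y$ consist of the positions of all links and the vertices of $\pi_s$. By following the ancestors of a final link and then its piece, we can join $1$ to any vertex $z$ of $\pi_s$ by a path of length $\lesssim n$ that stays within $R_0$ of $Y$. Let $t\leq d(1,o)$ be a positive integer, and let $y$ be the vertex at distance $t$ from $1$ on a fixed geodesic $[1,o]$. If $(o|z)_1>t$, then (H1) and (H2) show that $Y$ meets $B(y,r)$, where $r\lesssim\log n$ does not depend on $t$. Links of generation $k$ have their positions in $B(kR_0)$, and $e_k\leq2^{-k}$. Thus
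\begin{equation*}
\Prob(Y\cap B(y,r)\neq\emptyset)\lesssim\#B(r)\,\bigl(2^{-(t-r)/R_0}+n^2/M\bigr).
\end{equation*}
As $\#B(r)$ is bounded by a power of $n$, this tends to $0$ when $t$ is a sufficiently large multiple of $\lceil\log n\rceil$. If $t>d(1,o)$, then $(o|z)_1>t$ is impossible.
\end{proof}

To turn random choices into deterministic ones we use the exponential potential familiar from on-line load balancing; see \cite{AAFPW}.

\begin{lemma}\label{rounding lemma}
Let $Z$ be a finite set. Suppose that random functions $\xi_1,\xi_2,\dots$ from $Z$ to $[0,1]$ are presented one at a time. Then we can choose a possible value $\xi_i^*$ of each, before the next is known, so that at all times
\begin{equation*}
\sum_i\xi_i^*(z)\leq\log_2\#Z+2\sum_i\E\xi_i(z)\qquad\text{for all }z\in Z.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\E\,2^{\xi_i(z)}\leq1+\E\xi_i(z)\leq e^{\E\xi_i(z)}$. So we can choose each $\xi_i^*$ in such a way that $\sum_z\prod_{j\leq i}2^{\xi_j^*(z)}e^{-\E\xi_j(z)}$ does not increase with $i$. Each term of this sum is then at most $\#Z$.
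\end{proof}

In the next proof, each request is routed through a random intermediate point, as in \cite{VB}.

\begin{proof}[Proof of Proposition \ref{routing prop}]
Fix $\beta\in(\beta_0,1)$. With $n$ and $C$ as in Lemma \ref{long detour lemma}, set
\begin{equation*}
Z_x=\{z\in B(x,Cn):(1|z)_x\leq C\log n\}.
\end{equation*}
Then $\log_2\#Z_x\lesssim n$. If $z\in Z_x$, then by (H2) the point $x$ is within $C\log n+\delta$ of $[1,z]$, and it is within $Cn$ of $z$. So each $z$ lies in at most $n^{C_1}$ of the sets $Z_x$, for some constant $C_1$.

Call the path $x\pi_s$ {\em good} if it lies in $Z_x$ and has at most $M^\beta/2$ terms. By parts (i) and (iii) of Lemma \ref{long detour lemma}, with $o=x^{-1}$, this has probability tending to $1$ uniformly in $x$. Call a value $a$ of the initial point $x\alpha$ {\em admissible} if
\begin{equation*}
\Prob(x\pi_s\text{ is good}\mid x\alpha=a)\geq3/4\qquad\text{for all }s\in S.
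\end{equation*}
For large $M$, the point $x\alpha$ is admissible with probability at least $1/2$. For admissible $a$ define
\begin{equation*}
\phi_{x,a}(z)=\max_{s\in S}\Prob(x\pi_s\text{ is good and visits }z\mid x\alpha=a).
\end{equation*}
This function is supported in $Z_x$. If $a$ has the law of $x\alpha$ conditioned to be admissible, then $\E\phi_{x,a}\lesssim n^2/M$ by Lemma \ref{long detour lemma} (ii). Lemma \ref{rounding lemma} therefore gives admissible points $a(x,1),\dots,a(x,M)$ whose functions $\phi_{x,i}=\phi_{x,a(x,i)}$ satisfy $\sum_i\phi_{x,i}\lesssim n^2$. Hence
\begin{equation}\label{phi sum}
\sum_{x\in G}\sum_{i=1}^M\phi_{x,i}(z)\lesssim n^{C_1+2}\qquad\text{for all }z\in G.
\end{equation}
Since $\phi_{x,i}(a(x,i))\geq3/4$, this proves (i).

Now consider a request $(x,i),(y,j)$. Choose a random point $b$ with law $y\nu^{*n}$. Sample $x\pi_{x^{-1}y}$ conditioned to run from $a(x,i)$ to $b$, and sample $y\pi_1$ conditioned to run from $a(y,j)$ to $b$. Because $\alpha$ and $\alpha'$ are independent, each of these paths has the law obtained by conditioning on its initial point alone. So both are good with probability at least $1/2$. We condition on this event, join the two paths at $b$, and erase loops. The result is a random simple path in $Z_x\cup Z_y$ from $a(x,i)$ to $a(y,j)$. It has at most $M^\beta$ vertices, and it visits $z$ with probability at most $2\phi_{x,i}(z)+2\phi_{y,j}(z)$.

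For each ordered pair $x\sim y$ separately, we apply Lemma \ref{rounding lemma} on $Z_x\cup Z_y$ to the indicator functions of these paths. A point $z$ belongs to $Z_x\cup Z_y$ for $\lesssim n^{C_1}$ such pairs. By \eqref{phi sum}, the number of answers containing $z$ is $\lesssim n^{C_1+1}+Kn^{C_1+2}$. This proves (ii).
\end{proof}

\section{Partitions and refinement}\label{Section refinement}

This section uses neither hyperbolicity nor detours. Fix $\epsilon\in(0,1]$ and set $K=9+100\,\#S$.

Call a triangle {\em large} if its size exceeds $1$, and {\em small} otherwise. Given a mesh $\mT$, let $U$ be the union of its large triangles, and let $\Gamma$ be the planar graph formed by their vertices and edges.

\begin{defn}
A {\em state} is a pair $(\mT,f)$, where $\mT$ is a mesh and $f$ maps the vertices of $\Gamma$ to $G$, with $f(v)\sim f(w)$ for every edge $vw$ of $\Gamma$. The {\em weight} of a vertex $v$ of $\Gamma$ is
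\begin{equation*}
\omega(v)=\max\{|T|^{-\epsilon}:T\text{ is large and }v\in T\}\leq1.
\end{equation*}
The {\em load} of the state at $x\in G$ is
\begin{equation*}
W(x)=\sum_{f(v)=x}\omega(v)+\#\{\text{components of }f^{-1}(x)\}.
\end{equation*}
\end{defn}

Here and below, sets of vertices are regarded as induced subgraphs of $\Gamma$.

\subsection{Partitions}

\begin{lemma}\label{partition lemma}
Let $(\mT,f)$ be a state. The vertices of $\Gamma$ can be partitioned into connected sets, called parts, on each of which $f$ is constant, so that: \\
\indent {\normalfont (i)} Each part has total weight at most $K$ and is adjacent to at most $K$ other parts. \\
\indent {\normalfont (ii)} The number $p(x)$ of parts in $f^{-1}(x)$ satisfies
\begin{equation*}
p(x)\leq W(x)+\frac{1}{2\,\#S}\sum_{y\sim x}p(y).
\end{equation*}
\end{lemma}

\begin{proof}
Start with the components of the fibers of $f$, and mark one edge between each pair of adjacent parts. The {\em mass} of a vertex is its weight plus the number of marked edges at it. This is at most $9$.

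Suppose that a part has total mass $\mu>K$. A spanning tree of the part has a vertex whose removal leaves only components of mass at most $\mu/2$. There are at most $8$ of these, so one has mass at least $(\mu-9)/8$. We split it off, obtaining two connected parts of mass at least $(K-9)/8$. The old marked edges still join distinct pairs of parts. We mark one new edge for each adjacent pair that has none. Masses of vertices do not decrease under this operation.

Repeat until every part has mass at most $K$. Then (i) holds. Each part is either an original component or has mass at least $(K-9)/8$. The adjacency graph of the parts is planar, so at most $3\sum_{y\sim x}p(y)$ marked edges meet $f^{-1}(x)$. Therefore
\begin{equation*}
p(x)\leq\#\{\text{components of }f^{-1}(x)\}+\frac{8}{K-9}\biggl(\sum_{f(v)=x}\omega(v)+6\sum_{y\sim x}p(y)\biggr),
\end{equation*}
and (ii) follows from the choice of $K$.
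\end{proof}

For a part $A$, let $\St(A)$ be the union of the large triangles with a vertex in $A$.

\subsection{The refinement step}

\begin{prop}\label{step prop}
Let $(\mT,f)$ be a state, partitioned as in Lemma \ref{partition lemma}, and let $L\geq1$. Suppose we are given a point $a(A)\in G$ for each part $A$, and a simple path $\gamma_{AB}$ with at most $L$ vertices joining $a(A)$ and $a(B)$ for each unordered pair of adjacent parts. Set
\begin{equation*}
c(x)=\#\{A:a(A)=x\}+\#\{\{A,B\}:x\in\gamma_{AB}\}.
\end{equation*}
Then there is a state $(\mT^+,f^+)$, with associated set $U^+$ and load $W^+$, such that: \\
\indent {\normalfont (i)} Every $T^+\in\mT^+$ lies in some $T\in\mT$ with $|T|\geq2|T^+|$. \\
\indent {\normalfont (ii)} If this $T^+$ is large, then the values of $f^+$ at its vertices are within $L$ of $a(A)$ for some part $A$ containing a vertex of $T$. \\
\indent {\normalfont (iii)} For every part $A$, the set $\St(A)\setminus U^+$ contains $\lesssim L^{2+\epsilon}$ points of $\Z^2$. \\
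\indent {\normalfont (iv)} $W^+(x)\lesssim L^{1+\epsilon}c(x)$ for all $x\in G$.
\end{prop}

\begin{proof}
{\em Step 1: punctures.} Let $P$ be the set of vertices of those large triangles whose vertices lie in three different parts. A given triple of parts occurs for at most two triangles, since three would yield a planar drawing of $K_{3,3}$. So each part contains at most $K^2$ points of $P$.

Apply Lemma \ref{mesh lemma} with $\sigma_1(z)=\frac12(1+\dist(z,P))$ to obtain a mesh $\mT'$. If $P$ is empty, let $\mT'=\mT$. All triangles of $\mT'$ that meet $P$ are small. By (M2), on a triangle $T\in\mT$ we have $\sigma_1(z)\gtrsim\min(|T|,1+\dist(z,P\cap T))$. As $(1+|z|)^{-2-\epsilon}$ is integrable over the plane, \eqref{integral} gives
\begin{equation*}
\sum_{T'\in\mT',\ T'\subseteq T}|T'|^{-\epsilon}\lesssim|T|^{-\epsilon}+\#(P\cap T).
\end{equation*}
The vertices of $\St(A)$ lie in at most $K+1$ parts, and $A$ has weight at most $K$. Hence
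\begin{equation}\label{star bound}
\sum_{T'\in\mT',\ T'\subseteq\St(A)}|T'|^{-\epsilon}\lesssim1\qquad\text{for every part }A.
\end{equation}

Order the parts linearly. For a vertex of a subdivision of $\mT$ that lies in $U$, consider the smallest simplex of $\mT$ containing it. We define its {\em color} to be the least part containing a vertex of that simplex. When an edge in $U$ is bisected, its midpoint receives the lesser of the colors of its endpoints. By induction on the bisections, the vertices of $\mT'$ of any one color are connected by edges in $U$ with both endpoints of that color.

The colors occurring in a large triangle $T\in\mT$ are the parts of its vertices. If there are three of them, then the greatest occurs in $T$ only at one vertex, which lies in $P$. Consequently, every large triangle of $\mT'$ has either one color $A$ or two colors $A<B$, and in the second case the parts $A,B$ are adjacent. We call it an $A$-triangle or an $AB$-triangle accordingly. In both cases it lies in $\St(A)$.

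{\em Step 2: the new state.} We define a map $g$ to $G$ on the union of the large triangles of $\mT'$. On an $A$-triangle, let $g=a(A)$. On an $AB$-triangle $T'$, let $t$ be the affine function equal to $0$ at the vertices of color $A$ and to $1$ at those of color $B$. Let $N=N(T')$ be the number of vertices of $\gamma_{AB}$. Partition $[0,1]$ into consecutive intervals $I_1,\dots,I_N$ of equal length, each containing its left endpoint. Where $t\in I_j$, let $g$ be the $j$-th vertex of $\gamma_{AB}$, counted from $a(A)$. These definitions agree on common edges and vertices. For all other triangles of $\mT'$, set $N(T')=1$.

Apply Lemma \ref{mesh lemma} to $\mT'$ with
\begin{equation*}
\sigma_2(z)=\min_{T'\in\mT'}\biggl(\frac{|T'|}{40N(T')}+\frac12\dist(z,T')\biggr)
\end{equation*}
to obtain $\mT^+$. The triangles of $\mT^+$ inside $T'$ have size at most $|T'|/(20N(T'))$. In particular they are all new. Since $|\nabla t|\leq2/|T'|$ on an $AB$-triangle, $t$ varies by at most $1/(10N)$ on each triangle of $\mT^+$ inside it. So the restriction $f^+$ of $g$ to the vertices of the large triangles of $\mT^+$ defines a state, and (i) and (ii) hold.

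By (M1) and (M2), for $z\in T'$ we have
\begin{equation}\label{sigma lower}
\sigma_2(z)\gtrsim\min\biggl(\frac{|T'|}{N(T')},\ \frac{|T'|}{L}+\dist(z,\partial T')\biggr).
\end{equation}
Thus a triangle $T'\subseteq\St(A)$ that is not contained in $U^+$ has size $\lesssim L$. By \eqref{star bound} there are $\lesssim L^\epsilon$ such triangles, and each contains $\lesssim L^2$ points of $\Z^2$. This proves (iii).

{\em Step 3: weights.} Fix $x\in G$ and a large $T'\in\mT'$, and let $N=N(T')$. Consider the triangles of $\mT^+$ in $T'$ having a vertex at which $g=x$. Their union has area $\lesssim|T'|^2/N$, because the paths $\gamma_{AB}$ are simple. By \eqref{integral} and \eqref{sigma lower}, the sum of $|T^+|^{-\epsilon}$ over these triangles is at most a constant times
\begin{equation*}
\frac{|T'|^2}{N}\biggl(\frac{N}{|T'|}\biggr)^{2+\epsilon}+|T'|\int_0^\infty\biggl(\frac{|T'|}{L}+r\biggr)^{-2-\epsilon}dr\lesssim L^{1+\epsilon}|T'|^{-\epsilon}.
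\end{equation*}
The value $x$ occurs only on $A$-triangles with $a(A)=x$ and on $AB$-triangles with $x\in\gamma_{AB}$. By \eqref{star bound}, the fiber $(f^+)^{-1}(x)$ has total weight $\lesssim L^{1+\epsilon}c(x)$.

{\em Step 4: components.} By (M1), a vertex lying in both a large and a small triangle of $\mT^+$ has weight at least $1/4$. So Step 3 bounds the number of components of $(f^+)^{-1}(x)$ containing such a vertex. To prove (iv), it suffices to show that there are at most $c(x)$ other components. Let $\mC$ be one of them. Every triangle of $\mT^+$ containing a vertex of $\mC$ is large, and hence so is every such triangle of $\mT'$.

Suppose first that no vertex of $\mC$ lies in a triangle with two colors. Then $\mC$ contains all neighbors in $\mT^+$ of its vertices, so it is the whole vertex set of one square of $\Omega$. That square contains a part $A$ with $a(A)=x$, and $A$ determines $\mC$.

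Suppose now that a vertex $v\in\mC$ lies in an $AB$-triangle $T'$. Then $x\in\gamma_{AB}$, and we will show that the pair $A,B$ determines $\mC$. Let $t_0$ be the midpoint of the interval $I_j$ corresponding to $x$. Let $E$ be the union of the segments $\{t=t_0\}$ over all $AB$-triangles. This is a disjoint union of polygonal arcs and Jordan curves.

Since $t$ is affine on the convex set $T'$, we can walk from $v$ along edges of $\mT^+$ in $T'$, with $t$ moving monotonically toward $t_0$, until we first reach a vertex of a triangle of $\mT^+$ in $T'$ that meets $E$. This walk stays in $\mC$. Let $\lambda$ be the component of $E$ that meets $T'$. Consider the triangles of $\mT^+$ that lie in $AB$-triangles and meet $\lambda$. Their union is connected, and $g=x$ on it. If one of them has a vertex in $\mC$, then it is large and all its vertices are in $\mC$. So all their vertices are in $\mC$.

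An endpoint of $\lambda$ lies on an edge of $\mT'$ that belongs to only one large triangle. This edge contains a vertex of $\mC$, so it belongs to no small triangle and must lie in $\partial\Omega$. Thus $\lambda$ is a Jordan curve or a crosscut of a square, and it separates the endpoints of each edge of $\mT'$ that it meets. It meets only edges with the two colors $A$ and $B$. Since each color class is connected, $\lambda$ separates all vertices of color $A$ from all vertices of color $B$. It therefore meets every $AB$-triangle, and $\lambda=E$. Hence $\mC$ is determined by $A$, $B$, and $x$.
\end{proof}

\section{Translation-like actions}\label{Section actions}

We first construct a regular map from a disjoint union of grids that comes close to every point of $G$.

\begin{prop}\label{regular prop}
Let $G$ be a hyperbolic group with the detour property. There are a constant $D$ and a map $\Phi\colon\Z^2\times G\to G$ such that $\Phi$ is at most $D$-to-one, each map $\Phi(\cdot,x)$ is $D$-Lipschitz for the word metrics, and $d(\Phi(0,x),x)\leq D$ for all $x\in G$.
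\end{prop}

\begin{proof}
Take $\beta$ from Proposition \ref{routing prop}, and choose $\epsilon\in(0,1]$ with $\beta(1+\epsilon)<1$. Let $M$ be a large integer, to be fixed below, and let $L=M^\beta$.

Let $F\subseteq G$ be finite and let $\rho$ be a positive integer. By a diagonal argument, it suffices to define $\Phi$ on $([-\rho,\rho]^2\cap\Z^2)\times F$ with $D$ independent of $\rho$ and $F$. We identify this set with $\Omega\cap\Z^2$, where $\Omega$ consists of widely separated squares $\Omega_x$, $x\in F$, of side $2\rho$ and with centers $o_x\in\Z^2$.

Cut each square along its diagonals and apply Lemma \ref{mesh lemma} with $\sigma(z)=4+\frac12\min_x|z-o_x|$. This gives a mesh $\mT_0$ in which all triangles are large, and those containing a center have size at most $8$. Let $f_0=x$ on $\Omega_x$. By \eqref{integral}, the load of this state satisfies $W_0\lesssim1$.

We now construct states $(\mT_k,f_k)$ whose loads satisfy
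\begin{equation}\label{invariant}
\sum_{j\leq k}W_j(x)\leq M/2\qquad\text{for all }x\in G.
\end{equation}
Suppose this holds at stage $k$. Partition the state by Lemma \ref{partition lemma}, and let $p_k(x)$ be the number of parts in $f_k^{-1}(x)$. Summing part (ii) of that lemma over the stages and taking the maximum over $x$, we find
\begin{equation}\label{parts bound}
\sum_{j\leq k}p_j(x)\leq M\qquad\text{for all }x\in G.
\end{equation}
So we can give each part $A\subseteq f_k^{-1}(x)$ its own label $(x,i)$, not used at any earlier stage, and set $a(A)=a(x,i)$. Each pair of adjacent parts gives a request, and each label occurs in at most $K$ requests. We answer the requests from all stages as a single sequence, using Proposition \ref{routing prop}. Proposition \ref{step prop} then gives the next state. If $c_j$ denotes the function $c$ at stage $j$, then $\sum_{j\leq k}c_j\leq(K+1)(\log M)^C$. Hence
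\begin{equation*}
\sum_{j\leq k+1}W_j(x)\lesssim1+M^{\beta(1+\epsilon)}(\log M)^C.
\end{equation*}
As $\beta(1+\epsilon)<1$, we can fix $M$, independently of $k$, $\rho$, and $F$, so that \eqref{invariant} holds at every stage.

The sets $\Omega=U_0\supseteq U_1\supseteq\cdots$ are eventually empty, because sizes at least halve at each stage. For $z\in U_k$, let $\Phi_k(z)$ be the value of $f_k$ at some vertex of a large triangle containing $z$. Any two such values are within distance $2$. By Proposition \ref{step prop} (ii), there is $L_1$, independent of $\rho$ and $F$, with
\begin{equation*}
d(\Phi_{k+1}(z),\Phi_k(z))\leq L_1\qquad\text{for all }z\in U_{k+1}.
\end{equation*}
For $z\in\Omega\cap\Z^2$, let $k(z)$ be the last index with $z\in U_{k(z)}$, and set $\Phi(z)=\Phi_{k(z)}(z)$. We have $k(o_x)\leq2$, so $d(\Phi(o_x),x)\leq2L_1$.

If $\Phi(z)=x$ and $k=k(z)$, then $z\in\St(A)\setminus U_{k+1}$ for some part $A\subseteq f_k^{-1}(x)$. By \eqref{parts bound} and Proposition \ref{step prop} (iii), there are $\lesssim ML^{2+\epsilon}$ such points $z$ in all.

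Finally, let $z,z'$ be neighboring lattice points in $\Omega$, with $k=k(z)\geq k(z')$. Fix an integer $j\geq2$ with $c_02^j>1$. If $k<j$, then $d(\Phi(z),\Phi(z'))\leq2jL_1$, since $\Phi_0(z)=\Phi_0(z')$. If $k\geq j$, then $z$ lies in a triangle $T\in\mT_{k-j}$ with $|T|>2^j$. By (M2), $z'$ lies in a triangle meeting $T$, and this triangle is large by (M1). So $k-j\leq k(z')\leq k$ and $d(\Phi_{k-j}(z),\Phi_{k-j}(z'))\leq4$. In both cases $d(\Phi(z),\Phi(z'))\leq4+2jL_1$.
\end{proof}

It remains to perturb $\Phi$ to a bijection. We do this with a matching argument, following \cite{Wh}.

\begin{proof}[Proof of Theorem \ref{main thm}]
Choose $j$ with $4^j\geq D$, and let $\Sigma=\supp\nu^{*j}$. By Remark \ref{expansion}, every finite $A\subseteq\Z^2\times G$ satisfies $\#(\Phi(A)\Sigma)\geq\#A$. Hall's marriage theorem gives an injection $\Phi'\colon\Z^2\times G\to G$ with $\Phi'(p)\in\Phi(p)\Sigma$ for all $p$. The map $x\mapsto(0,x)$ is an injection in the other direction. The Schr\"oder--Bernstein construction yields a bijection $\Psi\colon\Z^2\times G\to G$ such that, for each $p$, either $\Psi(p)=\Phi'(p)$ or $p=(0,\Psi(p))$. In both cases $\Psi(p)$ is within a bounded distance of $\Phi(p)$. Hence the formula $v\cdot\Psi(z,x)=\Psi(z+v,x)$ defines a translation-like action of $\Z^2$ on $G$.
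\end{proof}

\section{Groups with the detour property}\label{Section examples}

\subsection*{A criterion in terms of flows}

A {\em flow} is a finitely supported antisymmetric real function $\theta$ on the ordered pairs $x\sim y$. Its boundary is $\partial\theta(y)=\sum_x\theta(x,y)$. A path from $a$ to $b$ defines a flow with boundary $\delta_b-\delta_a$. Conversely, if $\partial\theta=\delta_b-\delta_a$, then decomposing $\theta$ into paths and cycles gives a random simple path from $a$ to $b$ that uses each edge $xy$ with probability at most $|\theta(x,y)|$. The group acts on flows by left translation.

\begin{lemma}\label{flow lemma}
Let $G$ be hyperbolic. Suppose there are $C>0$ and $\lambda\in(0,1)$ with the following property. For all large $k$, there are a probability measure $\nu_k$ and flows $\theta_{k,s}$, $s\in S$, all supported in $B(Ck)$, such that
\begin{equation*}
\partial\theta_{k,s}=s\nu_k-\nu_k,\qquad\norm{\nu_k}_2\leq C\lambda^k,\qquad\norm{\theta_{k,s}}_2\leq C\lambda^k.
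\end{equation*}
Then $G$ has the detour property.
\end{lemma}

\begin{proof}
Let $\nu=\nu_k$. Averaging geodesics from $1$ gives a flow $\eta$ with $\partial\eta=\nu-\delta_1$ and $\norm{\eta}_1\lesssim k$. Let $s\in S$ and $a,b\in\supp\nu$. Adding translates of the given flows along a geodesic from $a$ to $sb$, we obtain a flow $\theta$ with $\partial\theta=sb\nu-a\nu$ and $\norm{\theta}_2\lesssim k\lambda^k$. The flow $a\eta+\theta-sb\eta$ has boundary $\delta_{sb}-\delta_a$. Let $\gamma(s,a,b)$ be an associated random simple path.

By Young's inequality, $\sum_a\nu(a)|a\eta|$ has $\ell^2$ norm at most $\norm{\nu}_2\norm{\eta}_1$, and the same holds for $\sum_b\nu(b)|sb\eta|$. The initial points of the paths contribute $(\#S)\nu$ to $\kappa$. Thus $\norm{\kappa}_2\lesssim k\lambda^k$. As $\kappa$ is supported in a ball of radius $\lesssim k$, inequality \eqref{RD} gives $\norm{\kappa}_*\leq1/2$ for large $k$.
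\end{proof}

\subsection*{Groups with property (T)}

\begin{proof}[Proof of Theorem \ref{T thm}]
Take a finite presentation of $G$, and let $S$ consist of $1$, the generators, and their inverses. On the $\ell^2$ chains of the Cayley complex, consider the Laplacians
\begin{equation*}
\Delta_0=\partial_1\partial_1^*,\qquad\Delta_1=\partial_1^*\partial_1+\partial_2\partial_2^*.
\end{equation*}
They commute with left translations, enlarge supports by a bounded amount, and satisfy $\partial_1\Delta_1=\Delta_0\partial_1$.

The operator $\Delta_0$ is invertible because $G$ is not amenable. It is well known that $\Delta_1$ is invertible too; compare \cite{BN}. Indeed, otherwise there are unit vectors $v_i$ with $\partial_1v_i\to0$ and $\partial_2^*v_i\to0$. In an ultrapower of the regular representation, they define a nonzero $1$-cocycle orthogonal to all coboundaries. But property (T) implies that every $1$-cocycle in a unitary representation is a coboundary \cite[Theorem 2.12.4]{BHV}.

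For small $c>0$, the operators $1-c\Delta_0$ and $1-c\Delta_1$ therefore have norm less than $1$, and the first is a Markov operator. Let $e_s$ be the edge from $1$ to $s$, with $e_1=0$. Then $\nu_k=(1-c\Delta_0)^k\delta_1$ and the flows defined by the chains $(1-c\Delta_1)^ke_s$ satisfy the hypotheses of Lemma \ref{flow lemma}. Now apply Theorem \ref{main thm}.
\end{proof}

\begin{remark}
This proof applies to every non-elementary hyperbolic group for which zero is not in the spectrum of $\Delta_1$.
\end{remark}

\subsection*{Fuchsian buildings}

Here we average over random apartments, as in \cite{BP}.

\begin{proof}[Proof of Theorem \ref{building thm}]
In \eqref{Q formula} we have $n-3<\tau<n-2$. So $Q>2$ if $q\geq n-1$, and $Q<2$ otherwise. An orbit map shows that (i) implies (ii). The separation profile of $\Z^2$ is $r^{1/2}$, that of $G_{n,q}$ is $r^{1-1/Q}$, and separation profiles are monotone under regular maps \cite{BST,HMT}. Thus (ii) implies (iii).

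Assume (iii), so that $q-1>\tau$. Let $S$ consist of all powers of the $s_i$. Let $H$ be the group generated by the reflections $r_1,\dots,r_n$ in the sides of a right-angled hyperbolic $n$-gon. Its growth series is $(1+t)^2/(1-(n-2)t+t^2)$, so it has $\lesssim\tau^k$ elements of length $k$.

Give each wall of $H$ an independent uniform exponent in $\{1,\dots,q-1\}$. A geodesic word $w=r_{i_1}\cdots r_{i_k}$ crosses $k$ distinct walls. If these have exponents $j_1,\dots,j_k$, set $\iota(w)=s_{i_1}^{j_1}\cdots s_{i_k}^{j_k}$. By the normal form theorem for graph products \cite{Gre}, this word is geodesic, and in both groups two geodesic words represent the same element exactly when they differ by commutations. Hence $\iota\colon H\to G_{n,q}$ is well defined and preserves word length and adjacency. Moreover, the law $\nu_w$ of $\iota(w)$ is uniform on a set of $(q-1)^{|w|}$ elements, and these sets are disjoint for different $w$.

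The group $H$ is quasi-isometric to the hyperbolic plane. So there are $c,C>0$ such that, for large $k$, any two elements $w,w'$ with lengths in $\{k,k+1\}$ are joined by a simple path in $\{u:ck\leq|u|\leq Ck\}$. The expectation of the image of this path under $\iota$ is a flow $\theta$ with
\begin{equation}\label{apartment flow}
\partial\theta=\nu_{w'}-\nu_w,\qquad\norm{\theta}_2^2\lesssim\sum_{|u|\geq ck}(q-1)^{-|u|}\lesssim\Bigl(\frac{\tau}{q-1}\Bigr)^{ck}.
\end{equation}

Fix $w$ of length $k$, and let $s=s_i^j$ with $1\leq j<q$. Choose $w'$ of length $k$ with $|r_iw'|=k+1$. Condition on the event that the wall of $r_i$ has exponent $j$. Then $\iota(w')$ has law $\nu_{w'}$ and $\iota(r_iw')$ has law $s\nu_{w'}$. Conditioning multiplies probabilities by at most $q-1$, so we obtain a flow from $\nu_{w'}$ to $s\nu_{w'}$ obeying the bound in \eqref{apartment flow}. Adding $\theta-s\theta$ gives a flow from $\nu_w$ to $s\nu_w$. Lemma \ref{flow lemma} applies with $\nu_k=\nu_w$, and Theorem \ref{main thm} gives (i).
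\end{proof}

\subsection*{Random groups}

A random group $G$ at density $d$ has $m$ generators and $\lfloor(2m-1)^{d\ell}\rfloor$ relators, chosen independently and uniformly among the cyclically reduced words of length $\ell$. An event holds {\em with overwhelming probability} (w.o.p.) if its probability tends to $1$ as $\ell\to\infty$. For $d<1/2$, the group $G$ is w.o.p.\ hyperbolic \cite{Gr,Ol}. Let $S$ consist of $1$, the generators, and their inverses. Our detours will follow relators.

Let $h=\lceil\sqrt\ell\,\rceil$ and $N=\ell^3$. Fix two generators $\xi,\zeta$ and distinct positive words $b_1,\dots,b_N$ of length $h$ in them. Set
\begin{equation*}
a_i=\xi\zeta\,b_i\,\xi^h\,b_i.
\end{equation*}
Unless $s=1$ and $i=j$, the reduced form $p(s,i,j)$ of $a_i^{-1}sa_j$ retains the first letter of $a_i^{-1}$ and the last letter of $a_j$. It has length at most $6h+5$.

Call the first $6h+5$ letters of a relator its {\em head}, and the rest its {\em tail}. Since $d>0$, w.o.p.\ every reduced word of length $6h+5$ is the head of at least $N^2\#S$ relators. Looking only at the heads, we choose distinct relators of the form $p(s,i,j)\,v(s,i,j)$, one for each of the triples above. We call these {\em special} and the other relators {\em ordinary}.

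Given the heads, the tails are independent. The law of each has density at most $2$ with respect to the law of a non-backtracking continuation of its head. There are only polynomially many special relators. A union bound therefore shows that w.o.p.\ no word of length $h$ occurs at two different places in their tails and the inverses of their tails, and that $\xi^h$ does not occur there. Consequently:

(R1) A word that occurs at two different places in the special relators and their inverses, read cyclically, has length $O(h)$.

(R2) A special relator, read cyclically, contains $O(1)$ disjoint copies of $\xi^{\pm h}$.

From now on we condition on all heads and all special relators, and assume (R1) and (R2).

Let $\gamma(s,a_i,a_j)$ be the path from $a_i$ to $sa_j$ with label $v^{-1}$, where $v=v(s,i,j)$. If $s=1$ and $i=j$, we use the trivial path. Each term of $\gamma(s,a_i,a_j)$ has the form $a_iu$ with $u$ a prefix of $v^{-1}$, or the form $sa_ju$ with $u$ a prefix of $v$, where $|u|\leq\ell/2$. Fix $s$, the residue of $j-i$ modulo $N$, the length of $u$, and one of the two forms. After dropping the factor $s$ in the second form and reindexing, we obtain a list of reduced words
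\begin{equation*}
g_i=a_iu_i,\qquad i=1,\dots,N,
\end{equation*}
which we call a {\em row}. The $u_i$ have a common length, at most $\ell/2$. If they are not empty, they come from $N$ different special relators. There are $O(\ell N)$ rows.

\begin{lemma}\label{free lemma}
W.o.p., for every row, no word $g_{i_1}^{-1}g_{i_2}g_{i_3}^{-1}\cdots g_{i_{2k}}$ with $k\geq1$ and with consecutive indices distinct is trivial in $G$.
\end{lemma}

The last step of the proof is the standard count of constraints in a van Kampen diagram, as in \cite[Chapter V]{Ol}.

\begin{proof}
Two words of a row have the same length and differ in both of their $b$-blocks. So the reduced form $w$ of a word as in the statement is a concatenation of subwords of the $g_i^{\pm1}$, each containing the middle block $\xi^{\pm h}$. We call these subwords {\em syllables}. Let $\mW$ be the set of all subwords of length at most $\ell$ of such words $w$, for all rows, and of the cyclic special relators, together with their inverses. Syllables have length at least $h$, so $\#\mW\leq\ell^{O(\ell/h)}=e^{o(\ell)}$.

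Fix $\eta\in(0,1/20)$ such that $d'=\frac12-10\eta>d$. Suppose that some $w$ is trivial in $G$, and take a reduced van Kampen diagram for it, with $n\geq1$ faces. Suppress the vertices of degree $2$ other than the base point, and call the resulting edges {\em arcs}. Only the base point can have degree $1$, so by Euler's formula there are at most $3n$ arcs. Call a face {\em typical} if its boundary path consists of at most $6/\eta$ arcs. At most $\eta n$ faces are not typical. As the diagram is reduced, the two sides of an interior edge never correspond to the same position in the same relator.

We first show that many faces are ordinary. Consider a typical face with a special relator $r$. By (R1), each arc it shares with a special face has length $O(h)$. By (R2), each of its arcs on the boundary of the diagram meets $O(1)$ syllables. Apart from $O(h)$ letters, such an arc therefore consists of $O(1)$ subwords of the $u_i^{\pm1}$. By (R1), each of these either has length $O(h)$ or occupies in $r$ the very positions from which it was taken. At most one $u_i$ was taken from $r$, so there are at most $\ell/2$ such positions. For large $\ell$, the face thus shares at least $\ell/3$ edges with ordinary faces. If there are $n_0$ ordinary faces, then $n_0\geq(n-n_0-\eta n)/3$, and so $n_0\geq n/5$.

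Next we find a bounded cluster of ordinary faces. By the planar separator theorem \cite{LT}, there is $n_1=n_1(\eta)$ such that any planar graph on $n$ vertices can be broken into components with at most $n_1$ vertices by deleting at most $\eta n$ vertices. Apply this to the adjacency graph of the faces, and delete also the faces that are not typical. The deleted faces have at most $2\eta n\ell$ edges, and at least $n/10$ ordinary faces remain. So some component $Y$ of the remaining ordinary faces, with $n_2\leq n_1$ faces, shares at most $20\eta n_2\ell$ edges with deleted faces. It has at least $d'n_2\ell$ other edges. Each of these either has faces of $Y$ on both sides, or lies on an arc labeled by a word of $\mW$.

The {\em pattern} of $Y$ records which of its faces carry the same relator, the positions of its arcs in these relators, how the arcs are glued, and the words of $\mW$ just mentioned. As $Y$ has boundedly many arcs, there are $e^{o(\ell)}$ possible patterns. It suffices to show that each is realized by ordinary relators with exponentially small probability.

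Fix a pattern. Number its distinct relators so that their multiplicities satisfy $\mu_1\geq\mu_2\geq\cdots$, and order the positions in them lexicographically. Each of the edges counted above either prescribes the letter at one position, or determines the letter at one position from the letter at an earlier position. Call that position {\em forced}, and let $k_i$ be the number of forced positions in the $i$-th relator. Each of these accounts for at most $\mu_i$ edges, so $\sum_i\mu_i(k_i-d'\ell)\geq0$. Summation by parts gives $j\geq1$ with $k_1+\dots+k_j\geq jd'\ell$.

There are at most $(2m-1)^{jd\ell}$ ways to choose the first $j$ relators. Revealing their tails letter by letter, we see that a given choice satisfies its constraints with probability at most $2^j(2m-1)^{-jd'\ell+j(6h+5)}$. Since $d'>d$, the pattern is realized with probability at most $(2m-1)^{-(d'-d)\ell+O(h)}$.
\end{proof}

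\begin{proof}[Proof of Theorem \ref{random thm}]
Assume that $G$ is hyperbolic and that the conclusion of Lemma \ref{free lemma} holds. In particular the $a_i$ are distinct in $G$, and we let $\nu$ be the uniform measure on them. Akemann and Ostrand \cite{AO} showed that any $N\geq2$ group elements with the property in Lemma \ref{free lemma} satisfy $\norm{\sum_i\delta_{g_i}}_*=2\sqrt{N-1}$. The function $\kappa$ of Definition \ref{detour def} is at most $N^{-2}$ times a sum of $O(\ell N)$ left translates of such functions $\sum_i\delta_{g_i}$. Hence
\begin{equation*}
\norm{\kappa}_*=O(\ell N^{-1/2})=O(\ell^{-1/2}).
\end{equation*}
So $G$ has the detour property when $\ell$ is large, and Theorem \ref{main thm} applies.
\end{proof}

\end{document}
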